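\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{finding}{Finding}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathbf U}
\newcommand{\Hg}{\mathbf H}
\newcommand{\Pg}{\mathbf P}
\newcommand{\T}{\mathbf T}

\begin{document}

\title[Which highways can slime mould imitate?]{Which highways can slime mould imitate? An exact characterisation of the networks built by Physarum dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In experiments by Adamatzky and Akl, \emph{Physarum polycephalum} reproduced most of the Canadian highway network. We determine which networks are reproduced exactly by the two-norm Physarum dynamics, an established model of network formation, when any two sites in the plane may be joined by a tube. A connected straight-line graph is the common limit of all trajectories, for some load, if and only if it has no crossings and none of its triangles encloses a site. The capacities of its links can be prescribed, and the graph survives small changes of the load. Hence every connected road map is imitated exactly once way-stations are added, and the minimum spanning tree, relative neighbourhood graph and Gabriel graph are imitated with no additions. We also describe the response of the model to contamination.
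\end{abstract}

\maketitle

\section{Introduction}

A transport network must balance the cost of its links against the cost of moving along them. Road builders settle this by planning. The plasmodium of \emph{Physarum polycephalum} settles it by feedback: its busy tubes widen and its idle tubes wither. In this way it finds short paths through mazes~\cite{NYT} and builds networks comparable to the Tokyo railways~\cite{Tokyo}.

Adamatzky and Akl~\cite{AA} let the plasmodium span sixteen Canadian sites. Their highway graph has 22 links. Of these, 21 appeared in at least one of 23 experiments and 18 appeared in more than eight. The union of the observed networks contained the minimum spanning tree, and it was non-planar because of a rarely seen link. They concluded that the slime mould comes close to imitating the highways. Partial matches have been reported for many other regions~\cite{World}.

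The mathematical theory starts from the equations of Tero, Kobayashi and Nakagaki~\cite{TKN}, which converge to a shortest path when there are two food sources~\cite{BMV}. Bonifaci et al.~\cite{Multi} and Lonardi et al.~\cite{Lonardi} extended them to many sources by making each tube respond to the two-norm of its flows. Similar rules describe adaptation to fluctuating loads~\cite{Corson,HuCai}. It is proved in~\cite{Multi}, under assumptions on the equilibria, that the dynamics minimises cost plus dissipated energy. Less is known about the shape of the result. Loads of rank one give trees, while higher rank can give loops~\cite{Loops}. Recent work on the related problem of minimising effective resistance gives optimality conditions and studies the supports numerically~\cite{Tovar}. For a different objective, based on bottlenecks, connected optima are minimum spanning trees~\cite{Grad}. We know of no earlier characterisation of the networks that the dynamics can build.

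Which road networks, then, can be imitated with no link missing and none added? Call a straight-line graph on a set of sites \emph{admissible} if
\begin{itemize}
\item it is connected and spans all the sites;
\item it is \emph{plane}: no two edges cross and no edge passes through a site;
\item its triangles are \emph{empty}: no cycle of length three encloses a site.
\end{itemize}
Our main result, Finding~\ref{main}, is that the model imitates precisely the admissible graphs. It holds for every finite set of sites, with no assumption of general position. All our findings are theorems about the model; we report no experiments or simulations.

Section~\ref{methods} sets up the dynamics. In Sect.~\ref{foraging} we show that its networks are admissible, and in Sect.~\ref{highways} that every admissible network occurs. Proximity graphs are treated in Sect.~\ref{proximity} and contamination in Sect.~\ref{contamination}.

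\section{Methods}
\label{methods}

Let $\U$ be a set of $n\ge2$ sites at distinct points $z_u\in\R^2$. Every pair $e=uv$ is a possible link, of length $\ell_e=|z_u-z_v|$ and capacity $x_e\ge0$. All norms are Euclidean. We orient links arbitrarily and write $\Delta_e p=p_u-p_v$. The \emph{graph} of a network $x$ consists of its links of positive capacity, and its \emph{volume} is $\sum_e\ell_ex_e$.

A \emph{load} is an $n\times m$ matrix $B$ whose rows $b_u\in\R^m$ sum to zero. Each column is a pattern of supply and consumption. The load is \emph{full} if it has the largest possible rank, $n-1$. Let $L(x)$ be the Laplacian with conductances $x_e/\ell_e$. The pressures $p_u\in\R^m$, which are the rows of a matrix $p$, the flows $q_e\in\R^m$ and the capacities obey
\begin{equation}\label{dyn}
L(x)p=B,\qquad q_e=\frac{x_e}{\ell_e}\Delta_ep,\qquad \dot x_e=|q_e|-x_e .
\end{equation}
This is the two-norm dynamics of~\cite{Multi}. If a single fluid is injected at the random rates $B\xi$, where $\mathbb E\,\xi\xi^{\top}$ is the identity, then $|q_e|$ is its root mean square flux.

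An \emph{initial state} has all capacities positive. Each coordinate of $q$ is an electrical flow, and so is bounded by the total supply. Hence $x(t)$ is bounded. Also $x_e(t)\ge x_e(0)\exp(-t)$, so the solution exists for all $t\ge0$.

A \emph{flow} is a family $f_e\in\R^m$ with net outflow $b_u$ at each site $u$. Its cost is $\Phi(f)=\sum_e\ell_e|f_e|$, and $\Phi^*$ is the least cost. A network is \emph{optimal} if $x_e=|f_e|$ for a flow of cost $\Phi^*$. A map $p\colon\U\to\R^m$ is a \emph{contraction} if $|\Delta_ep|\le\ell_e$ for all $e$, and $e$ is \emph{tight} if equality holds. For every flow $f$ and every $p$,
\begin{equation}\label{parts}
\langle B,p\rangle:=\sum_u\langle b_u,p_u\rangle=\sum_e\langle f_e,\Delta_ep\rangle .
\end{equation}
By convex duality, $\Phi^*$ is the maximum of $\langle B,p\rangle$ over contractions~\cite[Theorem~3]{Multi}. Comparing \eqref{parts} with $\Phi(f)$ term by term gives the usual criterion: $x$ is optimal if and only if there is a contraction $p$ such that
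\begin{equation}\label{opt}
L(x)p=B,\qquad\text{and every link with $x_e>0$ is tight.}
\end{equation}
Such a $p$ is a maximiser, and any one maximiser satisfies \eqref{opt} with all optimal $x$.

We normalise $\sum_up_u=0$ when convenient. For bounded loads the solutions $(x,p)$ of \eqref{opt} are then bounded, because $p$ is a contraction and $\sum_e\ell_ex_e=\langle B,p\rangle$. Condition \eqref{opt} is preserved under limits of $(B,x,p)$.

We need convergence without the assumptions on equilibria made in~\cite{Multi}. The proof uses relative entropy, a familiar tool for Physarum dynamics (compare~\cite{BMV,Multi}).

\begin{lemma}\label{conv}
Every trajectory of \eqref{dyn} converges to an optimal network. All trajectories have the same limit if and only if the optimal network is unique.
\end{lemma}

\begin{proof}
Let $x^*$ be optimal, with flow $f^*$. With the convention $0\log0=0$, put
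\[
K(t)=\sum_e\ell_e\Big(x_e^*\log\frac{x_e^*}{x_e}-x_e^*+x_e\Big)\ge0 .
\]
By \eqref{parts} for $f^*$ and for $q$, we have $\sum_ex_e^*|\Delta_ep|\ge\langle B,p\rangle=\sum_e\ell_e|q_e|^2/x_e$. Therefore
\begin{align*}
\dot K&=\Phi(q)-\sum_e\ell_ex_e-\sum_ex_e^*|\Delta_ep|+\Phi^*\\
&\le-\big(\Phi(q)-\Phi^*\big)-\sum_e\frac{\ell_e}{x_e}\big(|q_e|-x_e\big)^2 .
\end{align*}
Both subtracted quantities are non-negative, so both tend to zero along some sequence of times tending to infinity. Along a subsequence $q$ tends to a cheapest flow, and $x$ tends to the corresponding optimal network $x^\circ$. Now define $K$ with $x^\circ$ in place of $x^*$. It is non-increasing and tends to zero along the subsequence. Thus $K\to0$ and $x(t)\to x^\circ$.

A trajectory started at $x_e^*+\delta$ has $K(t)\le K(0)$, and $K(0)\to0$ as $\delta\to0$. So a common limit of all trajectories must equal every optimal $x^*$.
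\end{proof}

The same proof works when only a connected spanning set of links is available.

\section{Foraging on arbitrary sites}
\label{foraging}

\begin{finding}\label{nec}
Under a full load $B$, all trajectories converge to the same network, and its graph $\Pg_B$ is admissible.
\end{finding}

\begin{proof}
Fix a normalised maximiser $p$, and let $x$ be optimal. Since $L(x)p=B$ has rank $n-1$, so do $L(x)$ and $p$. Thus the graph of $x$ is connected and the points $p_u$ are affinely independent. If $x'$ is also optimal, then $L(x)-L(x')$ annihilates the columns of $p$ and the constant vector. These span $\R^n$, so $x=x'$, and Lemma~\ref{conv} gives convergence.

Let $X$ and $Y$ be disjoint cliques of $\Pg_B$, and suppose that their convex hulls in the plane meet. Then there is a vector $\lambda\ne0$, non-negative on $X$, non-positive on $Y$ and zero elsewhere, with $\sum\lambda_u=0$ and $\sum\lambda_uz_u=0$. For any points $y_u$,
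\[
\Big|\sum_u\lambda_uy_u\Big|^2=-\sum_{\{u,v\}}\lambda_u\lambda_v|y_u-y_v|^2 .
\]
Compare $y=p$ with $y=z$. Pairs inside a clique are tight and contribute equally. Pairs between the cliques have $-\lambda_u\lambda_v\ge0$ and contribute no more for $p$ than for $z$. Hence $\sum\lambda_up_u=0$, contrary to affine independence.

Taking for $X,Y$ two edges, an edge and a site, or a triangle and a site proves admissibility.
\end{proof}

We call $\Pg_B$ a \emph{Physarum graph}. Finding~\ref{nec} has a precedent in the work of Daitch, Kelner and Spielman~\cite{DKS}, who showed that a different convex programme, which fits a graph to points in the plane, has a planar solution.

Some hypothesis on the load is needed. For any network $x$, the load $B=L(x)z$ has rank at most two, and $p=z$ satisfies \eqref{opt}. So every network is optimal for some load, although it may share that optimum with others.

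Following~\cite{AA}, run a finite series of trials and let $\Pg(\theta)$ consist of the links present in a fraction greater than $\theta$ of them. We allow a different full load in each trial.

\begin{finding}\label{threshold}
The graph $\Pg(\theta)$ is plane for $\theta\ge\frac12$, and its triangles are empty for $\theta\ge\frac23$. Neither constant can be lowered.
\end{finding}

\begin{proof}
By Finding~\ref{nec}, a link through a site never occurs. The frequencies of two crossing links sum to at most $1$, and those of the sides of a non-empty triangle sum to at most $2$.

For sharpness we use Finding~\ref{main} below. On the corners of a square, run two trials that give its two triangulations. On a triangle with one interior site, run three trials, each giving all links except a different outer side.
\end{proof}

\section{Physarum networks vs road networks}
\label{highways}

\begin{finding}\label{main}
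For a connected straight-line graph $\Hg$ with vertex set $\U$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Hg$ is admissible.
\item[(b)] For some load, of any rank, all trajectories of \eqref{dyn} converge to the same network, and its graph is $\Hg$.
\item[(c)] For every network $x^\circ$ with graph $\Hg$ there is a full load $B$ under which all trajectories converge to $x^\circ$, and $\Pg_{B'}=\Hg$ for all loads $B'$ sufficiently close to $B$.
\end{enumerate}
\end{finding}

The hard implication is from (a) to (c). By \eqref{opt}, we need an affinely independent contraction whose tight links are the edges of $\Hg$. We obtain it by drawing $\Hg$ on a triangulated sheet and folding the sheet in a space of high dimension.

Several ingredients come from rigidity theory. The obstruction to such a folding is a positive semidefinite stress; see~\cite{CG}. The stresses of a flat triangulation correspond to curvatures at its interior vertices~\cite{CS}, and the quadratic form of a single vertex has exactly one negative direction~\cite{KM}. A subdivided triangle is rigid~\cite{Connelly}. We show that subdivided triangles are the only obstruction, by testing stresses against convex combination maps of the kind used by Tutte~\cite{Tutte} and Floater~\cite{Floater}.

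\subsection{Angles of a bent sheet}

Let $\T$ be a straight-line triangulation of a convex polygon, with vertices $V$, interior vertices $I$ and edges $E$. Boundary angles equal to $\pi$ are allowed. The \emph{star} of a vertex is the union of the faces containing it. Functions on $V$ are extended affinely over each face. Put $\tau=(\cos\varphi,\sin\varphi)$ and $\tau^\perp=(-\sin\varphi,\cos\varphi)$.

Given $\sigma\in\R^E$, each face carries a unique quadratic form $S$ with $S(\Delta_ez)=\sigma_e$ on its three sides. For $v\in V$ define the linear functional
\[
A_v(\sigma)=\int\big(S(\tau^\perp)-S(\tau)\big)\,d\varphi .
\]
The integral is over the directions that lead from $z_v$ into the polygon, and $S$ belongs to the face entered. We record two properties.

First, the three corners of a face cover each direction once modulo $\pi$, and the integrand of that face has mean zero over its period $\pi$. Hence
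\begin{equation}\label{GB}
\sum_{v\in V}A_v=0 .
\end{equation}

Second, change the squared edge lengths to $\ell_e^2+t\sigma_e$. The angle element in a face becomes
\[
\frac{\sqrt{\det(\mathrm{Id}+tS)}}{1+tS(\tau)}\,d\varphi
=\Big(1+\frac t2\big(S(\tau^\perp)-S(\tau)\big)+O(t^2)\Big)d\varphi .
\]
So $A_v(\sigma)/2$ is the rate of change of the total angle at $v$. Small motions of the vertices within the plane keep this angle equal to $2\pi$ at interior vertices. Therefore, for $v\in I$,
\begin{equation}\label{flat}
A_v\text{ vanishes on }\mathcal M=\big\{(\langle\Delta_ez,\Delta_eg\rangle)_{e\in E}:\ g\colon V\to\R^2\big\}.
\end{equation}

For $h\colon V\to\R$ let $J_v(h)=A_v\big(((\Delta_eh)^2)_{e\in E}\big)$. In this case $S(\tau)=\langle\nabla h,\tau\rangle^2$. Writing $h(z_v+r\tau)=h_v+r\rho(\varphi)$ for small $r$, we get
\[
J_v(h)=\int(\rho'^2-\rho^2)\,d\varphi .
\]

An interior vertex $v$ lies strictly inside the convex hull of its neighbours. Fix positive weights $\mu_{vu}$ on these neighbours, with sum $1$, such that $\sum_u\mu_{vu}z_u=z_v$. Call $h$ \emph{balanced} at $v$ if $\sum_u\mu_{vu}h_u=h_v$. For any $X\subseteq I$, arbitrary values on $V\setminus X$ extend to a function balanced on $X$. Indeed, this is a square linear system whose homogeneous version has only the zero solution, by the maximum principle.

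\begin{lemma}\label{saddle}
Suppose that $v$ is interior and $h$ is balanced at $v$, or that $v$ is on the boundary and $h$ vanishes on the boundary. Then $J_v(h)\ge0$, with equality only if $h$ is affine on the star of $v$.
\end{lemma}

\begin{proof}
In the boundary case $\rho$ vanishes at both ends of an interval of length at most $\pi$. Wirtinger's inequality gives $J_v(h)\ge0$. Equality requires $\rho$ to be a combination of $\cos\varphi$ and $\sin\varphi$, possibly zero. This says that $h$ is affine on the star.

In the interior case put $[f,g]=\int_0^{2\pi}(f'g'-fg)\,d\varphi$ for periodic Lipschitz functions. Let $\kappa(\varphi)=(\pi-\varphi)\sin\varphi$ on $[0,2\pi]$, extended periodically. It is positive except at multiples of $\pi$, where it vanishes, and $\kappa''+\kappa=2\pi\delta_0-2\cos\varphi$ as distributions. Let $\varphi_u$ be the direction from $v$ to its neighbour $u$, and put
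\[
\nu_u=\mu_{vu}\ell_{vu},\qquad \gamma(\varphi)=\sum_u\nu_u\kappa(\varphi-\varphi_u).
\]
The cosine terms in $\gamma''+\gamma$ cancel, because $\sum_u\mu_{vu}(z_u-z_v)=0$. Integration by parts then gives
\[
[f,\gamma]=-2\pi\sum_u\nu_uf(\varphi_u).
\]
Since $\rho(\varphi_u)=(h_u-h_v)/\ell_{vu}$, balance means that $[\rho,\gamma]=0$. The edges at $v$ are not all collinear, so $\gamma>0$ everywhere and $[\gamma,\gamma]<0$.

Choose $s$ so that $g=\rho-s\gamma$ has mean zero. The periodic Wirtinger inequality gives $[g,g]\ge0$, and thus
\[
J_v(h)=[\rho,\rho]=[g,g]-s^2[\gamma,\gamma]\ge0 .
\]
Equality forces $s=0$ and forces $\rho=g$ to be a combination of $\cos\varphi$ and $\sin\varphi$.
\end{proof}

\begin{lemma}\label{nostress}
Suppose that no $3$-cycle of $\T$ encloses a vertex. If $c\in\R^I$ satisfies $\sum_{v\in I}c_vJ_v(h)\ge0$ for all $h$, then $c=0$.
\end{lemma}

\begin{proof}
\emph{No coefficient is positive.} Suppose $M=\max_vc_v>0$, and let $W=\{v\in I:c_v=M\}$. Take $h$ equal to $1$ on $W$, zero on the boundary, and balanced on $I\setminus W$. By \eqref{GB},
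\[
0\le\sum_{v\in I}c_vJ_v(h)=-\sum_{v\in I\setminus W}(M-c_v)J_v(h)-M\sum_{v\in V\setminus I}J_v(h).
\]
By Lemma~\ref{saddle} every term on the right vanishes, and $h$ is affine on the star of every vertex outside $W$.

At a corner of the polygon, $h$ vanishes along two non-parallel edges and so on the whole star. Suppose that $h$ vanishes on the star of $v$, and let $u$ be a neighbour of $v$. Then $h_u=0$, so $u\notin W$ and $h$ is affine on the star of $u$. The two stars share a face, so $h$ vanishes on the star of $u$ too. By connectedness $h=0$ everywhere, although $h=1$ on $W$. Hence $c\le0$.

\emph{No coefficient is negative.} Suppose that $X=\{v\in I:c_v<0\}$ is non-empty. Let $X_0$ be a connected component of the subgraph induced on $X$. Let $\Omega$ be the union of the stars of $X_0$, and let $Y$ be the set of vertices of $\Omega$ outside $X_0$. Then $Y\cap X=\emptyset$.

Give $h$ arbitrary values outside $X$, and make it balanced on $X$. By Lemma~\ref{saddle} all the terms $c_vJ_v(h)$ are non-positive, so all vanish. Thus $h$ is affine on each star of $X_0$. Stars of adjacent vertices share a face, so $h$ is affine on $\Omega$. It follows that every function on $Y$ is the restriction of an affine function, and $|Y|\le3$.

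An edge with an end in $X_0$ has both its faces in $\Omega$. The boundary of $\Omega$ therefore consists of edges of $\T$ with both ends in $Y$. Since $|Y|\le3$, this boundary is a $3$-cycle. It encloses $X_0$, a contradiction.
\end{proof}

\subsection{Folding the sheet}

\begin{lemma}\label{fold}
Suppose that no $3$-cycle of $\T$ encloses a vertex. Then there are affinely independent points $p_v$, $v\in V$, such that $|p_u-p_v|=\ell_{uv}$ for all edges of $\T$ and $|p_u-p_v|<\ell_{uv}$ for all other pairs.
\end{lemma}

\begin{proof}
A velocity field $g$ with $\langle\Delta_ez,\Delta_eg\rangle=0$ on all edges is an infinitesimal rigid motion on each face. Faces sharing an edge have the same motion. Thus the space $\mathcal M$ in \eqref{flat} has dimension $2|V|-3$. Euler's formula gives $|E|=2|V|-3+|I|$, so the functionals vanishing on $\mathcal M$ form a space of dimension $|I|$. The $A_v$ with $v\in I$ lie in this space, and they are linearly independent by Lemma~\ref{nostress}. They are therefore a basis of it.

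Let $\Gamma\subseteq\R^E$ consist of the vectors $(|\Delta_ey|^2)_e$, where $y$ maps $V$ into a Euclidean space of any dimension. It is a convex cone, as one sees by scaling maps and taking their direct sums. It contains $\ell^2=(\ell_e^2)_e$.

Suppose that $\ell^2$ is not interior to $\Gamma$. Then some linear functional $\omega\ne0$ is non-negative on $\Gamma$ and zero at $\ell^2$. For $g\colon V\to\R^2$, the function $t\mapsto\omega\big((|\Delta_e(z+tg)|^2)_e\big)$ has a minimum at $t=0$. So $\omega$ vanishes on $\mathcal M$, and $\omega=\sum_{v\in I}c_vA_v$. Non-negativity on $\Gamma$ gives $\sum c_vJ_v(h)\ge0$ for all $h$. By Lemma~\ref{nostress}, $\omega=0$, a contradiction.

Hence for some $\varepsilon>0$ there is a map $y$ with $|\Delta_ey|^2=\ell_e^2-2\varepsilon^2$ on every edge. Put $p_v=(y_v,\varepsilon\mathbf 1_v)$, where the $\mathbf 1_v$ are the standard basis of $\R^V$. These points are affinely independent and have the required distances along edges.

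The extension of $p$ is isometric on each face. The polygon is convex, so $p$ maps any segment $z_uz_v$ to a path of length $\ell_{uv}$. This gives $|p_u-p_v|\le\ell_{uv}$. If equality holds, the path is straight, and $(p_u+p_v)/2$ lies in the image of a face. By affine independence $u$ and $v$ are vertices of that face, so $uv$ is an edge.
\end{proof}

\begin{lemma}\label{extend}
Every admissible graph $\Hg$ is an induced subgraph of a triangulation $\T$ of a square in which no $3$-cycle encloses a vertex.
\end{lemma}

\begin{proof}
Take a square with $\U$ in its interior. Add non-crossing edges to $\Hg$ to obtain a triangulation $\T_0$ whose vertices are $\U$ and the four corners. Subdivide each edge of $\T_0$ that is not in $\Hg$ at its midpoint. In each face with a subdivided side, join the centroid to all vertices on the boundary of that face. This gives a triangulation $\T$ whose edges within $\U$ are exactly those of $\Hg$.

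Centroids are pairwise non-adjacent. Two vertices on the boundary of a face of $\T_0$ are adjacent in $\T$ only if they are consecutive on that boundary. So a $3$-cycle through a centroid bounds a face of $\T$. A cycle through a midpoint that avoids the centroids has length at least four. Any remaining $3$-cycle belongs to $\Hg$. It encloses no site, so it bounds a face of $\T_0$, and that face was left untouched.
\end{proof}

\subsection{Exact imitation}

\begin{proof}[Proof of Finding~\ref{main}]
(a)$\Rightarrow$(c). Apply Lemmas~\ref{extend} and~\ref{fold}, and restrict $p$ to $\U$. After an isometry we have a normalised, affinely independent contraction $p\colon\U\to\R^{n-1}$ whose tight links are exactly the edges of $\Hg$. Set
\[
B=L(x^\circ)\,p .
\]
This is a full load, because $\Hg$ is connected. By \eqref{opt} the network $x^\circ$ is optimal. By Finding~\ref{nec} and Lemma~\ref{conv} it is the limit of every trajectory.

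Let $B_j\to B$. These loads are eventually full; let $(x_j,p_j)$ be their normalised solutions of \eqref{opt}. The sequence is bounded, and each of its limit points solves \eqref{opt} for $B$ and so equals $(x^\circ,p)$. For large $j$, therefore, $x_j$ is positive on $\Hg$ and no link outside $\Hg$ is tight for $p_j$. Thus $\Pg_{B_j}=\Hg$.

(c)$\Rightarrow$(b) is immediate.

(b)$\Rightarrow$(a). By Lemma~\ref{conv} the optimal network is unique. Append $n-1$ zero columns to the load, which changes nothing, and approximate it by full loads. Along a subsequence their optimal networks converge and all have the same graph $\Hg'$, which is admissible by Finding~\ref{nec}. The limit is optimal for the original load, so $\Hg\subseteq\Hg'$. A connected spanning subgraph of an admissible graph is admissible.
\end{proof}

A \emph{road map} is a connected union of finitely many segments, with finitely many towns marked on it.

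\begin{finding}\label{maps}
Every road map is imitated exactly after way-stations are added. It suffices to put one at each end, bend and meeting point of roads, and at most one more for each non-empty triangle of the resulting graph.
\end{finding}

\begin{proof}
The towns and the first group of way-stations turn the map into a connected plane graph. Subdividing a side of a non-empty triangle destroys that $3$-cycle and creates no new one. Repeating this gives an admissible graph with the same drawing, and Finding~\ref{main} applies.
\end{proof}

Way-stations are sites and carry load. In particular, for an open set of loads the model builds all 22 links of the Canadian highway graph of~\cite{AA}, and nothing else, from every initial state.

\section{Proximity graphs}
\label{proximity}

Sites $u,v$ are joined in the Gabriel graph $\mathbf{GG}$ if the closed disc with diameter $z_uz_v$ holds no other site. They are joined in the relative neighbourhood graph $\mathbf{RNG}$ if no other site is at distance less than $\ell_{uv}$ from both. Every minimum spanning tree satisfies $\mathbf{MST}\subseteq\mathbf{RNG}\subseteq\mathbf{GG}$~\cite{JT}. Adamatzky~\cite{Prox} asked whether the plasmodium builds the graphs of this hierarchy, up to the Delaunay triangulation. In the model we can say which of them are attainable.

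\begin{finding}
On every set of sites, each connected spanning subgraph of $\mathbf{GG}$ is a Physarum graph. This includes $\mathbf{MST}$, $\mathbf{RNG}$ and $\mathbf{GG}$. A Delaunay triangulation is a Physarum graph if and only if none of its $3$-cycles encloses a site.
\end{finding}

\begin{proof}
By Finding~\ref{main} we need only check that $\mathbf{GG}$ is plane with empty triangles. A site on an edge lies in the disc of that edge. Two crossing edges are the diagonals of a convex quadrilateral. This has an angle of at least $\pi/2$, whose vertex lies in the disc of a diagonal. A site inside a triangle sees some side at an angle of at least $2\pi/3$, and lies in the disc of that side.
\end{proof}

Road traffic is usually described by origins and destinations. Call $B$ a \emph{pair load} if each column has one source and one sink. Such loads give a narrower class of networks, which is tied more closely to $\mathbf{MST}$.

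\begin{finding}\label{pairs}
For full pair loads the following hold.
\begin{enumerate}
\item[(i)] Every bridge of $\Pg_B$ belongs to every minimum spanning tree. In particular, if $\Pg_B$ is a tree then it is $\mathbf{MST}$.
\item[(ii)] A spanning tree is $\Pg_B$ for some such load if and only if $\sum_e\ell_e^2\le\ell_{uv}^2$ for all $u,v$, where the sum is over the tree path from $u$ to $v$.
\item[(iii)] $\Pg_B$ can omit the shortest link of all, even when every pair of sites exchanges traffic.
\end{enumerate}
\end{finding}

\begin{proof}
(i) Let $ab$ be a bridge, with $u$ on the side of $a$ and $v$ on the side of $b$. Consider one column of $B$ and its scalar pressure $h$. If its source and sink are on the same side, then $h_a=h_b$. Otherwise the maximum principle gives $h_u\ge h_a\ge h_b\ge h_v$ or the reverse chain. Summing squares over the columns gives
\[
\ell_{uv}\ge|p_u-p_v|\ge|p_a-p_b|=\ell_{ab}.
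\]
Equality requires $p_u-p_v=p_a-p_b$, and then $u=a$ and $v=b$ by affine independence. So $ab$ is the unique shortest link across its cut.

(ii) Orient the tree path from $u$ to $v$. The route of each column meets it in a subpath, possibly empty, traversed in one direction. So the vectors $\Delta_ep$ along the path have non-negative inner products, and $\ell_{uv}^2\ge|p_u-p_v|^2\ge\sum_e\ell_e^2$.

Conversely, give each tree edge capacity $1$ and its own column, with unit traffic between its ends. The vectors $\Delta_ep$ on the tree are then orthogonal, with lengths $\ell_e$. The stated inequalities say that $p$ is a contraction, so \eqref{opt} holds.

(iii) Take four sites with the following data.
\[
\begin{array}{c|cccc}
u&1&2&3&4\\ \hline
z_u&(-10,0)&(10,0)&(0,5)&(0,-5)\\
p_u&(-10,0,0)&(10,0,0)&(0,4,3)&(0,-4,3)\\
b_u&(-40,0,-6)&(40,0,-6)&(0,8,6)&(0,-8,6)
\end{array}
\]
The shortest link is $34$, and $|p_3-p_4|=8<10=\ell_{34}$. The other five links are tight. Giving them conductance $1$ yields $L(x)p=B$, and $B$ is full. So $\Pg_B$ consists of these five links.

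The matrix $BB^\top$ has zero row sums, and its off-diagonal entries take the values $-1564$, $-36$ and $-28$. It therefore equals $B'B'^\top$ for the pair load $B'$ with traffic $\sqrt{-\langle b_u,b_v\rangle}$ between each pair $u,v$. Finally, $|q_e|$ in \eqref{dyn} depends on the load only through $BB^\top$.
\end{proof}

\section{Response to contamination}
\label{contamination}

The plasmodium in~\cite{AA} withdrew from a zone contaminated by salt and strengthened its tubes elsewhere. We represent contamination in two ways: as the loss of food at some sites, and as the closure of some links. In both cases the dynamics restarts with positive capacity on every available link.

First suppose that only the sites in $\U_0\subseteq\U$ carry load, where $|\U_0|\ge2$, and that the load is full on $\U_0$. The other sites remain available as junctions. Let $x^0$ be the limit network on $\U_0$ alone.

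\begin{finding}\label{retreat}
Every limit network $x$ on $\U$ lies in the convex hull of $\U_0$ and has the same volume as $x^0$. Discarding the isolated junctions and eliminating the others from $L(x)$, by a Schur complement, gives $L(x^0)$.
\end{finding}

\begin{proof}
Kirszbraun's theorem~\cite{Kirszbraun} says that a $1$-Lipschitz map from a subset of one Euclidean space to another extends to the whole space as a $1$-Lipschitz map. As in the transport of vector measures~\cite{Ciosmak}, we use it to extend the maximiser $p$ from $\U_0$ to $\U$. Then $x^0$ and $p$ satisfy \eqref{opt} on $\U$. Hence the volumes agree, and $x$ satisfies \eqref{opt} with the same $p$.

Each component of $x$ with an edge meets $\U_0$. Otherwise $p$ would be constant on it, and its edges would not be tight. So the block of $L(x)$ on the non-isolated junctions is invertible. The Schur complement agrees with $L(x^0)$ on constants and on the columns of $p|_{\U_0}$, and therefore equals $L(x^0)$.

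Let $j$ be a non-isolated junction, and let $w_u$ be its conductances scaled to have sum $1$. Then $p_j=\sum_uw_up_u$. With $\bar z=\sum_uw_uz_u$ we get
\begin{align*}
\sum_uw_u|z_u-z_j|^2&=\sum_uw_u|p_u-p_j|^2=\sum_{\{u,v\}}w_uw_v|p_u-p_v|^2\\
&\le\sum_{\{u,v\}}w_uw_v\ell_{uv}^2=\sum_uw_u|z_u-\bar z|^2 .
\end{align*}
The first sum also equals the last plus $|z_j-\bar z|^2$, so $z_j=\bar z$. Thus no junction is an extreme point of the convex hull of the network.
\end{proof}

Finding~\ref{retreat} also shows that extra branching points without load, wherever they are placed, never lower the optimal cost.

\begin{finding}
Keep a full load $B$ fixed and close some links, leaving the sites connected. If no link of $\Pg_B$ is closed, the limit is unchanged. Otherwise the new limit has strictly greater volume than the whole original network.
\end{finding}

\begin{proof}
By Lemma~\ref{conv}, the new volume is the least cost of a flow on the open links, which is at least $\Phi^*$. If it equals $\Phi^*$, the new limit is optimal for the original problem and so is the original network. This happens exactly when all links of $\Pg_B$ are open.
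\end{proof}

Exact imitation of an admissible graph therefore persists on a substrate of any shape that contains its edges.

\section{Discussion}

The experiments of~\cite{AA} found an approximate match between slime mould and highways on one map. For the two-norm dynamics we have determined, on every map, when an exact match is possible. The only obstacles are failures of planarity and triangles that enclose a site, and way-stations remove both. The model also has counterparts of other observations in~\cite{AA}: crossings disappear from frequently occurring links, and damage leads to retreat and to growth elsewhere.

Three limits should be kept in mind. The dynamics is an idealisation, and our theorems make no claim about the living plasmodium. The necessity of admissibility assumes that all straight links are available, which need not be so on a non-convex substrate. The load in Finding~\ref{main} is designed for the target network, and we do not claim that actual Canadian traffic would produce the Canadian highways. Finding~\ref{pairs} characterises the trees attainable with origin--destination traffic; the corresponding question for graphs with cycles remains open.

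\end{document}
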